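\documentclass[a4paper,10pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\vdim}{vdim}
\DeclareMathOperator{\mult}{mult}

\def\field{\mathbb{K}}
\def\N{\mathbb{N}}
\def\PP{\mathbb{P}}
\def\sys{\mathcal{L}}

\begin{document}

\title{A short proof of the splitting theorem for linear systems in $\mathbb P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dumnicki's theorem, which deduces the non-specialty
of a linear system of hypersurfaces in $\PP^n$ with general multiple points
from the non-specialty of two simpler systems. We write down linear equations
depending on one parameter $t$. For $t \neq 0$ they describe the given system
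at a particular choice of points, and for $t=0$ they fall apart into the two
simpler ones. The argument has no cases and works over every infinite field.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\field$ is an infinite field of any characteristic, $n \geq 2$,
and $\N$ contains $0$. For $d,m_1,\dots,m_r \in \N$, the hypersurfaces of
degree $d$ in $\PP^n$ having multiplicity at least $m_j$ at the $j$-th of $r$
general points form a linear system $L=\sys_n(d;m_1,\dots,m_r)$. We write
$\dim L$ for its projective dimension, which is $-1$ when $L$ is empty.
The {\it virtual} and the {\it expected dimension} of $L$ are
$$\vdim L := \binom{d+n}{n} - \sum_{j=1}^{r} \binom{m_j+n-1}{n} - 1,
\qquad \edim L := \max\{\vdim L,-1\}.$$
Counting equations gives $\dim L \geq \edim L$, and $L$ is {\it non-special}
when equality holds.

Special systems have been classified for double points in any dimension
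(\cite{AH}), and for small multiplicities in the plane (see e.g. \cite{CM},
\cite{cut}). Such results are usually obtained by reduction to simpler systems.
A convenient reduction, valid for all $n$ and all multiplicities, is the main
theorem of Dumnicki's paper \cite{Dum} (Thm. 1 there, in characteristic zero).
It replaces a group of base points by one point, and it underlies the
algorithms and the bounds obtained in that paper. The purpose of this note is
to prove it more simply. The only tool we need is the semicontinuity of the
rank of a matrix, which is already required to define $\dim L$.

In Section 2 we recall the closest earlier work, state and prove the theorem,
and compare the proof with the known ones. Section 3 contains two examples.
No cited result is used in the proof.

\section{Main theorem}

The idea of splitting a linear system in two is due to Ciliberto and Miranda
(\cite{CM}), who degenerate $\PP^2$ to a union of two surfaces; Postinghel
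(\cite{Pos}) uses degenerations of this kind in $\PP^n$. The proof in
\cite{Dum} is determinantal. It follows the cutting method of \cite{cut}, which
was extended by Paul (\cite{Paul}) and interpreted through toric degenerations
in \cite[\S 3.10]{Bauer}.

We borrow two ideas. Shrinking a group of multiple points by a homothety goes
back to Evain (\cite{Evain}); see Galuppi (\cite{Gal}) for the flat limits of
collisions in $\PP^n$. Weighting monomials by powers of a parameter is familiar
from toric degenerations and from Viro's patchworking (\cite{Viro}). Our
contribution is to choose the weights so that the equations decouple
completely in the limit, which leaves nothing to compute.

\begin{theorem}
\label{main}
Let $0 \leq s \leq r$, let $d,k,m_1,\dots,m_r \in \N$, and put
$$L=\sys_n(d;m_1,\dots,m_r), \quad L_1=\sys_n(k;m_1,\dots,m_s), \quad
L_2=\sys_n(d;m_{s+1},\dots,m_r,k+1).$$
Then
\begin{equation}
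\label{subadd}
\dim L+1 \leq (\dim L_1+1)+(\dim L_2+1).
\end{equation}
In particular, $L$ is non-special provided that
\begin{itemize}
\item $L_1$ and $L_2$ are non-special,
\item $(\vdim L_1+1)(\vdim L_2+1) \geq 0$.
\end{itemize}
\end{theorem}

The last assertion is Dumnicki's theorem. Before the proof we recall the
standard meaning of ``general points''.

\begin{lemma}
\label{rank}
Let $S_u$ be the kernel of a matrix whose entries are polynomials in
$u \in \field^N$. Every $u_0 \in \field^N$ has a Zariski open neighborhood on
which $\dim S_u \leq \dim S_{u_0}$.
\end{lemma}

\begin{proof}
Take a largest minor that is non-zero at $u_0$, and the set where it remains
non-zero.
\end{proof}

Let $P_d$ be the space of polynomials of degree at most $d$ in
$x=(x_1,\dots,x_n)$. For $p \in \field^n$, the condition $\mult_p f \geq m$
says that $f(x+p)$ has no terms of degree less than $m$. These are
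$\binom{m+n-1}{n}$ linear equations on $f$, with coefficients polynomial in
$p$. So, by Lemma \ref{rank}, general points give the smallest space of
solutions:
\begin{equation}
\label{min}
\dim \sys_n(d;m_1,\dots,m_r)+1=\min_{p_1,\dots,p_r \in \field^n}
\dim\{f \in P_d : \mult_{p_j} f \geq m_j \text{ for all } j\}.
\end{equation}
The points in this minimum need not be distinct, because any two non-empty
open subsets of $\field^{nr}$ meet.

\begin{proof}[Proof of Theorem \ref{main}]
Choose $p_1,\dots,p_s$ attaining the minimum \eqref{min} for $L_1$, and
$p_{s+1},\dots,p_r,q$ attaining it for $L_2$. Translate the second group so
that $q=0$. The polynomials in $P_d$ of multiplicity at least $k+1$ at $q$
then form the space $H$ spanned by the monomials of degree $i$ with
$k<i \leq d$.

For $t \in \field$ and a polynomial $f$, let $f_t$ be obtained from $f$ by
multiplying each term of degree $i$ by $t^{|2i-2k-1|}$. For $g \in P_k$ and
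$h \in H$ we have
\begin{equation}
\label{key}
(g_t+h)(t^2x)=t^{2k+1}\,(g+h_t)(x),
\end{equation}
since both sides multiply a term of $g$ by $t^{2k+1}$, and a term of $h$ of
degree $i$ by $t^{2i}$. Let $S_t$ be the space of pairs
$(g,h) \in P_k \times H$ such that
\begin{equation}
\label{family}
\mult_{p_j}(g+h_t) \geq m_j \quad \text{for } j \leq s, \qquad
\mult_{p_j}(g_t+h) \geq m_j \quad \text{for } j>s.
\end{equation}
These are linear equations with coefficients polynomial in $t$. As $\field$ is
infinite, Lemma \ref{rank} provides $t \neq 0$ with $\dim S_t \leq \dim S_0$.

The exponents $|2i-2k-1|$ are positive, so $g_0=h_0=0$. Thus $S_0$ is given by
the equations of $L_1$ on $g$ and those of $L_2$ on $h$, and
$$\dim S_0=(\dim L_1+1)+(\dim L_2+1).$$
For $t \neq 0$ the map $(g,h) \mapsto g_t+h$ is an isomorphism onto
$P_k \oplus H \supseteq P_d$. By \eqref{key} it identifies $S_t$ with the space
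of all polynomials in $P_k \oplus H$ having multiplicities at least
$m_1,\dots,m_r$ at the points $t^2p_1,\dots,t^2p_s,p_{s+1},\dots,p_r$. Hence
$\dim S_t \geq \dim L+1$ by \eqref{min}, and \eqref{subadd} follows.

Finally, put $v_i=\vdim L_i+1$. The terms $\pm\binom{k+n}{n}$ cancel in the
sum, so $v_1+v_2=\vdim L+1$. If $L_1$ and $L_2$ are non-special and
$v_1v_2 \geq 0$, then \eqref{subadd} reads
$$\dim L+1 \leq \max\{v_1,0\}+\max\{v_2,0\}=\max\{v_1+v_2,0\}=\edim L+1,$$
so $L$ is non-special.
\end{proof}

\begin{remark}
The proof in \cite{Dum} also moves $q$ to the origin and separates the
monomials of degree at most $k$ from the others. It then treats the coordinates
of all points as indeterminates, and needs a lemma on the multidegrees of the
minors of the interpolation matrix. It assembles a maximal minor from those of
$L_1$ and $L_2$, expands it by the generalized Laplace rule, and shows that one
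summand cannot cancel. The two possible signs of the $v_i$ are separate cases.
Here the identity \eqref{key} takes the place of the multidegree lemma, the
expansion and the non-cancellation argument, and \eqref{subadd} covers both
signs at once.
\end{remark}

\begin{remark}
We do not claim the inequality \eqref{subadd} as new. For the planar systems
studied in \cite{CM} it follows from the last lemma of Section 2 there. That
route constructs a blown-up threefold and twisted line bundles on it, applies
semicontinuity for a flat family, and computes the limit system as a fiber
product over the double curve.

The relation to our proof is as follows. With the weights $t^{|i-k|}$ and the
homothety of ratio $t$, the degree $k$ part of $g$ would survive at $t=0$ in
both halves of \eqref{family}. This is the matching condition on the double
curve. Our weights are centered at $k+\frac12$, which is not the degree of any
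monomial, so no matching condition arises. Unlike the collision method, the
proof also needs no flat limit of the shrinking points.
\end{remark}

\section{Examples}

\begin{example}
We write out the equations for $L=\sys_2(2;1,1,1,1,1,1)$, with $k=1$ and $s=3$.
In coordinates $x,y$ we have
$$g=a+bx+cy, \quad h=\alpha x^2+\beta xy+\gamma y^2, \quad
g_t=t^3a+t(bx+cy), \quad h_t=th.$$
Take $(0,0),(1,0),(0,1)$ as the first group of points and $(1,0),(0,1),(1,1)$
as the second. Then \eqref{family} becomes
\begin{align*}
a &= 0, & \alpha+tb+t^3a &= 0,\\
a+b+t\alpha &= 0, & \gamma+tc+t^3a &= 0,\\
a+c+t\gamma &= 0, & \alpha+\beta+\gamma+t(b+c)+t^3a &= 0.
\end{align*}
At $t=0$ the left column shows that $\sys_2(1;1,1,1)$ is empty, and the right
column shows that $\sys_2(2;1,1,1,2)$ is empty. The determinant of the six
equations is $\pm(1-t^2)^2$. So for $t \neq 0,\pm1$ no conic contains the points
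$(0,0)$, $(t^2,0)$, $(0,t^2)$, $(1,0)$, $(0,1)$, $(1,1)$.
\end{example}

\begin{example}
The sign condition in Theorem \ref{main} cannot be omitted. The system
$L=\sys_2(2;2,2)$ contains a double line although $\vdim L=-1$. For $k=0$ and
$s=1$ it splits into the non-special systems $L_1=\sys_2(0;2)$ and
$L_2=\sys_2(2;2,1)$, with $v_1=-2$ and $v_2=2$. Whenever $L_1$ and $L_2$ are
non-special and $v_1v_2<0$, inequality \eqref{subadd} still gives the bound
$$\dim L-\edim L \leq \max\{v_1,v_2\}-\max\{v_1+v_2,0\}=\min\{|v_1|,|v_2|\}.$$
\end{example}

\end{document}
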